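\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\bg}{\underline{\varrho}}
\newcommand{\JB}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\Eh}{E_{\rm hi}}
\newcommand{\El}{E_{\rm lo}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Couette flow with large stratification]{Asymptotic stability of the Couette flow for the Stokes-transport equation: large stratification and data supported up to the walls}
\author{Claude}
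\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Gevrey-3 stratified densities $\bg(y)$ are asymptotically stable, in the sense of Gevrey scattering, under the Couette flow for the Stokes-transport system in a finite channel. Stability holds if and only if $\bg'$ vanishes to infinite order at the walls and satisfies a spectral condition of Penrose type. The stratification may be large, the Gevrey radius may be small, and the supports may reach the walls. The horizontal and vertical velocity perturbations decay like $\JB t^{-3}$ and $\JB t^{-4}$. We also find the optimal pointwise upper bound on $\bg'$ that guarantees the spectral condition. In particular $\bg'\le 20$ suffices, with no lower bound.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=\T\times[0,1]$, with $\T=\R/2\pi\mathbb Z$. The Stokes-transport system
\begin{equation}\label{ST}
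\begin{cases}
\partial_t\varrho+u\cdot\nabla\varrho=0,\\
-\Delta u+\nabla P=-\varrho e_2,\qquad \nabla\cdot u=0,\\
u|_{y=0}=(0,0),\qquad u|_{y=1}=(1,0),
\end{cases}
\end{equation}
models a viscous fluid of density $\varrho$ and negligible inertia, driven by gravity and by a sliding upper wall. For walls at rest, see \cite{Leb,DGL} for well-posedness and \cite{DGL} for the long-time behavior.

Every profile $\bg(y)$, together with the Couette flow $(y,0)$, is a steady state. The perturbations $\rho=\varrho-\bg$ and $U=u-(y,0)$ satisfy
\begin{equation}\label{pert}
\begin{cases}
\partial_t\rho+y\partial_x\rho+U\cdot\nabla\rho+\bg'U^2=0,\qquad \rho|_{t=0}=\rho_{\rm in},\\
U=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi),\\
\Delta^2\psi=\partial_x\rho,\qquad \psi|_{y=0,1}=\partial_y\psi|_{y=0,1}=0.
\end{cases}
\end{equation}
Sinambela, Zhao and Zi \cite[Theorem 1.1]{SZZ} proved asymptotic stability in the Gevrey-3 class under three restrictions: $\bg'$ is small in a Gevrey norm, $\bg'$ and $\rho_{\rm in}$ are supported at a fixed distance from the walls, and the Gevrey radii are large. We remove these restrictions and show that the conditions on $\bg$ which replace them are necessary.

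\subsection{Main Results}
For $\lambda>0$, let $\G^\lambda$ be the space of functions on $\Omega$ whose extension by zero to $\T\times\R$ satisfies
\[
\|f\|_{\G^\lambda}^2:=\sum_{k\in\mathbb Z}\int_\R e^{2\lambda(|k|+|\eta|)^{1/3}}|\wh f_k(\eta)|^2\,d\eta<\infty .
\]
Such functions are \emph{flat}, meaning that they vanish to infinite order at $y=0,1$. Their support may be all of $\Omega$.

Put $\Delta_k=\partial_y^2-k^2$. The spectral condition is the following.
\begin{itemize}
\item[(S)] For all integers $k\ge1$ and all $c\in\mathbb C$ with $\Im c\ge0$, the operator
\[
\mathcal T_k(c)\Psi:=\Delta_k^2\Psi+\frac{ik\bg'\,\Psi}{y-c-i0},\qquad \mathcal T_k(c):H^2_0(0,1)\to H^{-2}(0,1),
\]
is injective.
\end{itemize}
For $\Im c>0$, an element $\Psi$ of the kernel gives the growing solution $e^{ik(x-ct)}\Delta_k^2\Psi$ of the linearized equation. Real values of $c$ correspond to neutral modes.

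\begin{theorem}[Stability]\label{main}
Let $0<\lambda'<\lambda$. Assume that $\bg'\in\G^\lambda$ and that \textup{(S)} holds. There are $\epsilon_0,C>0$, depending only on $\lambda,\lambda',\bg'$, such that if $\epsilon:=\|\rho_{\rm in}\|_{\G^\lambda}\le\epsilon_0$, then the solution of \eqref{pert} has the following properties for all $t\ge0$.
\begin{enumerate}
\item \textup{(Support)} If $\bg'$ and $\rho_{\rm in}$ are supported in $\{y\in\Sigma\}$, with $\Sigma\subset[0,1]$ closed, then $\rho(t)$ is supported in $\{\operatorname{dist}(y,\Sigma)\le C\epsilon\}$.
\item \textup{(Scattering)} There is $\rho_\infty\in\G^{\lambda'}$ with
\[
\|\rho(t,x+ty,y)-\rho_\infty(x,y)\|_{\G^{\lambda'}}\le \frac{C\epsilon\,(\epsilon+\|\bg'\|_{\G^\lambda})}{\JB t^3}.
\]
\item \textup{(Damping)} $\|U^1(t)\|_{L^\infty(\Omega)}+\JB t\|U^2(t)\|_{L^\infty(\Omega)}\le C\epsilon\JB t^{-3}$.
\end{enumerate}
\end{theorem}

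Let $G_k(y,y')$ be the Green's function of $\Delta_k^2$ on $H_0^2(0,1)$, and set
\[
\beta(y):=\Big(\pi\sup_{k\ge1}kG_k(y,y)\Big)^{-1},\qquad 0<y<1.
\]

\begin{theorem}[Sharp pointwise threshold]\label{threshold}
We have $\beta\ge64/\pi>20$. Moreover:
\begin{enumerate}
\item If $\bg\in C^\infty([0,1])$ and $\bg'<\beta$ on $(0,1)$, then \textup{(S)} holds.
\item Let $y_0\in(0,1)$ and $a>\beta(y_0)$. There is a Gevrey-2 profile with $0\le\bg'\le a$, and with $\bg'$ supported in any given neighborhood of $y_0$, for which the linearized equation has an exponentially growing solution.
\end{enumerate}
\end{theorem}

For a real $f\in C^\infty(\Omega)$, let $\rho^\epsilon$ solve \eqref{pert} with $\rho_{\rm in}=\epsilon f$. We call $f$ \emph{regular} if
\begin{equation}\label{regular}
\limsup_{\epsilon\downarrow0}\ \epsilon^{-1}\sup_{t\ge0}\|\rho^\epsilon(t,x+ty,y)\|_{H^\sigma(\Omega)}<\infty\qquad\text{for every }\sigma\in\mathbb N.
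\end{equation}

\begin{theorem}[Necessity]\label{nec}
Let $\bg\in C^\infty([0,1])$. Suppose that every real Gevrey-2 function with compact support in $\T\times(0,1)$ is regular. Then $\bg'$ is flat and \textup{(S)} holds. If in addition $\bg$ is not constant, then $\partial_xf$ is flat for every regular $f$.
\end{theorem}

A flat Gevrey-3 function belongs to $\G^\lambda$ for some $\lambda>0$. A Gevrey-2 function with compact support in $\T\times(0,1)$ belongs to every $\G^\lambda$. Theorems \ref{main} and \ref{nec} therefore give a classification.

\begin{corollary}
Let $\bg$ be of class Gevrey-3 on $[0,1]$. The conclusion of Theorem \ref{main} holds for some $0<\lambda'<\lambda$ if and only if $\bg'$ is flat and \textup{(S)} holds.
\end{corollary}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{SZZ}. Indeed, for small $\|\bg'\|_{\G^\lambda}$ condition (S) follows from Theorem \ref{threshold}, and the proof gives constants independent of $\bg$. The new cases include every stable stratification $\bg'\le0$ with $\bg'\in\G^\lambda$, whatever its size. No mean-zero condition is needed, and the loss of radius $\lambda-\lambda'$ is arbitrarily small.
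\end{remark}

\begin{remark}
The stabilizing mechanism is the mixing behind Landau damping \cite{MV,BMM,IPWW} and inviscid damping \cite{BM,IJ1}. For the Euler equation, monotone shear flows satisfying a spectral condition are treated in \cite{IJ2,MZ}, with supports away from the walls. The three-dimensional Stokes-transport problem without walls is studied in \cite{SZZ3}.

He, Iyer and Zhao \cite{HIZ} recently proved inviscid damping of the Couette flow for Euler perturbations supported up to the walls. They work in Gevrey-$1/s$ with $s>1/2$, and assume in addition a decay $\exp(-c\,d^{-\alpha})$, $\alpha>s/(1-s)$, in the distance $d$ to the walls. They announce a Stokes-transport analogue as forthcoming work. Our treatment of the walls is different from their decomposition into dyadic layers. It works in Gevrey-3 itself and needs no vanishing beyond that implied by $\rho_{\rm in}\in\G^\lambda$.
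\end{remark}

\begin{remark}
The flatness part of Theorem \ref{nec} is a counterpart, to all orders, of the boundary obstruction found by Zillinger \cite{Zil} for the linearized Euler equation; see also the remarks after \cite[Theorem 1.1]{HIZ}. It applies, for instance, to nonconstant affine profiles. It concerns the regularity of the density in the moving frame and does not exclude decay of the velocity. We do not address the optimality of the Gevrey index $3$.
\end{remark}

\subsection{Notations}
We write $b=\bg'$, $f_k(y)=\frac1{2\pi}\int_\T fe^{-ikx}dx$ and $\wh f(k,\eta)=\wh f_k(\eta)=\int_\R f_ke^{-i\eta y}dy$. Frequencies are denoted by $p=(k,\eta)$ and $q=(l,\xi)$, with $|p|=|k|+|\eta|$ and $\int dp=\sum_k\int d\eta$. A norm without subscript is the $L^2$ norm in the frequency variables. We set $\JB x=(1+|x|^2)^{1/2}$ and
\[
\mu(t,p)=\JB{t-\eta/k},\qquad \gamma_k(t)=|k|^{-3}+|k|^{-2}\JB t^{-1}.
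\]
Any expression containing $\mu$ or $\gamma_k$ is restricted to $k\ne0$.

The constants in $\lesssim$ may depend on $\lambda,\lambda',b$ and on the parameter $R$ of Section \ref{sec-weight}. Those in $\lesssim_0$ depend only on $\lambda,\lambda'$. They never depend on time, on $\epsilon$, or on the parameter $n$ of Section \ref{sec-weight}.

We fix a real, compactly supported Gevrey-2 function $\chi(y)$ equal to $1$ on $[0,1]$. Recall that compactly supported Gevrey-2 functions have Fourier transforms bounded by $Ce^{-|\eta|^{1/2}/C}$. Finally,
\begin{equation}\label{mix}
\|e^{-ity}g\|_{H^{-2}(\R)}\le C\JB t^{-2}\|g\|_{H^2(\R)},
\end{equation}
so for $g\in H^2(\R)$ and $\Im c\ge0$ we may define
\[
\frac{g}{y-c-i0}:=i\int_0^\infty e^{-i(y-c)t}g\,dt\in H^{-2}(\R).
\]
This is continuous in $c$ and equals $g/(y-c)$ for $\Im c>0$. In (S) it is applied to the zero extension of $b\Psi$.

\subsection{Plan of the paper}
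Section \ref{sec-ideas} explains the method and defines the multiplier. Section \ref{sec-energy} reduces Theorem \ref{main} to three propositions. Sections \ref{sec-mult} and \ref{sec-stokes} contain the estimates for the multiplier and the stream function, and Sections \ref{sec-nl} and \ref{sec-lin} prove the three propositions. Theorems \ref{threshold} and \ref{nec} are proved in Sections \ref{sec-thr} and \ref{sec-nec}. Appendix \ref{app} contains a lemma on Hardy spaces.

\section{Ideas of the proof}\label{sec-ideas}

As in \cite{SZZ}, put $\theta(t,z,y)=\rho(t,z+ty,y)$ and $\phi(t,z,y)=\psi(t,z+ty,y)$. With $\nabla=(\partial_z,\partial_y)$, system \eqref{pert} becomes
\begin{equation}\label{eq}
\partial_t\theta+b\,\partial_z\phi=N:=-\nabla^\perp\phi\cdot\nabla\theta,\qquad
\phi_k=ik\,e^{ikty}G_k(e^{-ikty}\theta_k),\qquad\phi_0=0.
\end{equation}
Here $G_k$ also denotes the integral operator with kernel $G_k(y,y')$. The next three subsections are motivation only.

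\subsection{Nonlinear interactions}
Without walls one would have $\wh\phi=ik^{-3}\mu^{-4}\wh\theta$. A frequency $(l,\xi)$ then acts mainly near the time $\xi/l$, when it excites its neighbors with a gain of order $\epsilon|\xi|/|l|^3$. This is the growth mechanism identified in \cite{SZZ}.

We control it by adapting the scheme of Bedrossian, Masmoudi and Mouhot \cite{BMM} for Landau damping. The highest norm of $\theta$ is allowed to grow like $t^{5/2}$, while $\mu^{-2}\wh\theta$ is estimated in $L^2$ in time by Duhamel's formula. The growth is harmless because $\phi$ decays like $t^{-4}$.

\subsection{Stokes equation}
The walls add to $\phi_k$ terms like $e\int\theta_k\bar e\,dy$, where $e=e^{ikty-|k|y}$. When the support of $\theta$ reaches the wall, these cannot be removed by a cutoff. Instead we extend $e$ across the wall, using a Wiener--Hopf factorization of the Gevrey weight. The extension has an exponentially large norm, but the flatness of $\theta$ makes $\int\theta_k\bar e\,dy$ exponentially small, and the two exponents cancel exactly. Factorization of the weight is a classical tool for Sobolev spaces on a half-space; see \cite{Esk}.

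\subsection{Linear term}
The term $b\,\partial_z\phi$ is perturbative for large $|k|$. For the remaining modes it defines a Volterra equation, which (S) allows us to solve in an unweighted space, as Penrose's condition does in \cite{MV,BMM}. We pass to Gevrey norms by making the weight vary so slowly that it almost commutes with the Volterra operator. Related commutator arguments for the Euler equation appear in \cite{Jia,IJ2}.

\subsection{Key Fourier multiplier}\label{sec-weight}
Let $\nu=(\lambda-\lambda')/4$, $R\ge1$ and $n\ge300$. For $t\ge0$ and $r\ge R$, define
\[
w_\infty(t,r)=r^{1/3}\Big[\lambda'+\nu+\nu(1+t/R)^{-1/4}+\nu(1+tr^{-2/3})^{-1/4}\Big],
\]
\[
w=n\log\Big(1+\frac{w_\infty}n\Big),\qquad m=\frac{w_\infty}{1+w_\infty/n},\qquad A=e^w.
\]
We regard these as functions of $(t,p)$ through $r=r(p):=R+|p|$. Note that
\begin{equation}\label{size}
(\lambda'+\nu)r^{1/3}\le w_\infty\le(\lambda-\nu)r^{1/3},\qquad A\uparrow e^{w_\infty}\ \text{ as }n\to\infty .
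\end{equation}

The form of $w_\infty$, and in particular its last term, is due to Ionescu, Pausader, Wang and Widmayer \cite{IPWW}, who introduced it to prove Landau damping in Gevrey-3. We have added two parameters. The parameter $R$ slows down the variation of the weight. The parameter $n$ makes $A$ a polynomial weight, so that all the norms below are finite for smooth solutions.

\section{Main Energy Estimates}\label{sec-energy}

Smooth data give a unique global smooth solution of \eqref{ST}, exactly as for walls at rest \cite{Leb,DGL}. Indeed, $\|\varrho\|_{L^\infty}$ is conserved, and Stokes regularity gives $\|u\|_{W^{1,\infty}}\le C(1+\|\varrho\|_{L^\infty})$ and $\|u\|_{H^{\sigma+2}}\le C_\sigma(1+\|\varrho\|_{H^\sigma})$. The transport estimate
\[
\tfrac d{dt}\|\varrho\|_{H^\sigma}\le C_\sigma\big(\|\nabla u\|_{L^\infty}\|\varrho\|_{H^\sigma}+\|\varrho\|_{L^\infty}\|u\|_{H^{\sigma+1}}\big)
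\]
is therefore linear in $\|\varrho\|_{H^\sigma}$.

Until the end of Section \ref{sec-lin} we assume the hypotheses of Theorem \ref{main}. At each wall, $\varrho(0)$ equals a constant to infinite order. The flow of $u$ consists of smooth diffeomorphisms preserving each wall, so the same is true of $\varrho(t)$, and $\rho(t)$ is flat. We extend $b$, $\rho$, $\theta$ and $N$ by zero. Then $\theta\in C^1([0,\infty);H^\sigma(\T\times\R))$ for every $\sigma$.

Define
\[
\Eh(t)=\|rA\wh\theta\|,\qquad \El(t)=\|r^{-10}A\wh\theta\|,\qquad D_k(t)=\|\mu^{-2}A\wh\theta_k\|_{L^2_\eta},\qquad D^2=\sum_{k\ne0}D_k^2,
\]
\[
X=X(T)=\sup_{0\le t\le T}\Big(\JB t^{-5/2}\Eh(t)+\El(t)\Big)+\|D\|_{L^2(0,T)} .
\]
The function $X$ is continuous, and $X(0)\lesssim\epsilon$ by \eqref{size}.

\subsection{Bootstrap hypotheses}
We work on an interval $[0,T]$ and assume
\begin{equation}\label{B}
n\ge n(T):=300+\lambda(R+6T^{3/2})^{1/3},\qquad X(T)\le c_0,
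\end{equation}
where $c_0\in(0,1]$ is chosen after $R$.

\begin{prop}[Bootstrap]\label{boot}
There are $R,c_0,C_0$, depending only on $\lambda,\lambda',b$, such that \eqref{B} implies $X(T)\le C_0(\epsilon+X(T)^2)$.
\end{prop}

This follows by combining the next three propositions. In them $F(t)=\rho_{\rm in}+\int_0^tN(s)\,ds$, and time norms are taken over $(0,T)$.

\begin{prop}[Linear term]\label{P-lin}
There is $R=R(\lambda,\lambda',b)$ such that $\|D\|_{L^2_t}\lesssim\|\mu^{-2}A\wh F\|_{L^2_{t,p}}$.
\end{prop}

\begin{prop}[Reaction and transport]\label{P-nl}
If \eqref{B} holds, then $\|\mu^{-2}A\wh F\|_{L^2_{t,p}}\lesssim\epsilon+X^2$.
\end{prop}

\begin{prop}[Energy]\label{P-en}
If \eqref{B} holds with $c_0$ small enough, then for $t\le T$,
\begin{gather}
\JB t^{-5/2}\Eh(t)+\El(t)\lesssim\epsilon+\|D\|_{L^2_t},\label{en1}\\
\|r^{-15}A\,\partial_t\wh\theta\|\lesssim\JB t^{-4}X(X+\|b\|_{\G^\lambda}),\qquad\|\nabla\phi\|_{L^\infty(\Omega)}\lesssim\JB t^{-4}X.\label{en2}
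\end{gather}
\end{prop}

\subsection{Conclusion of proof}
Fix $T$ and $n\ge n(T)$. If $\epsilon_0$ is small, independently of $T$ and $n$, then Proposition \ref{boot} and the continuity of $X$ on $[0,T]$ give $X(T)\le2C_0\epsilon$. Letting $n\to\infty$ in \eqref{en2} and using \eqref{size}, we obtain
\[
\|\partial_t\theta(t)\|_{\G^{\lambda'}}\lesssim\JB t^{-4}\epsilon(\epsilon+\|b\|_{\G^\lambda})\qquad\text{for all }t\ge0.
\]
This gives the scattering statement, with $\rho_\infty=\rho_{\rm in}+\int_0^\infty\partial_t\theta\,dt$.

The damping follows from \eqref{en2}, because $U(t,z+ty,y)=(t\partial_z\phi-\partial_y\phi,\partial_z\phi)$. In particular, the height of a fluid particle changes by at most $C\epsilon$ over all time. Along a trajectory $\frac d{dt}\rho=-bU^2$, so $\rho$ vanishes on trajectories that never meet $\{y\in\Sigma\}$. This proves the support statement, and hence Theorem \ref{main}.\qed

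\section{Properties of the multiplier}\label{sec-mult}

We omit the time variable when it is the same in all factors. We shall often use the inequality $r(q)\le r(p)(1+|p-q|)\le r(p)r(p-q)$.

\begin{lemma}\label{weights}
The weight $A\ge1$ is decreasing in $t$ and increasing in $r$, and
\begin{gather}
r^{100}\lesssim_0A,\qquad -\partial_tw\gtrsim\JB t^{-5/4}m,\qquad|\partial_tw|\le\nu\Big(\frac{r^{1/3}}{R+t}+r^{-1/3}\Big),\label{W1}\\
|w(t,r_1)-w(t,r_2)|\le(\lambda-\tfrac\nu2)|r_1^{1/3}-r_2^{1/3}|.\label{W2}
\end{gather}
If $p=q_1+q_2$ with $|q_2|\le|q_1|$, then, with $B=rA$,
\begin{gather}
A(p)\le A(q_1)A(q_2)^{1/2},\label{W3}\\
r(q_1)\,|B(p)-B(q_1)|\lesssim r(q_2)^2A(q_2)^{1/2}\sqrt{m(p)m(q_1)}\,B(q_1).\label{W4}
\end{gather}
\end{lemma}

\begin{proof}
We have $A\ge(1+w_\infty/300)^{300}$ and $\partial_tw=(m/w_\infty)\partial_tw_\infty$, which give \eqref{W1}. With $x=tr^{-2/3}$,
\[
0\le r\partial_rw_\infty=\frac{w_\infty}3+\frac\nu6\,\frac{r^{1/3}x}{(1+x)^{5/4}}\le\min\Big\{\frac{w_\infty}2,\ \frac13\Big(\lambda-\frac\nu2\Big)r^{1/3}\Big\}.
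\]
This implies \eqref{W2}. It also implies $0\le r\partial_rw\le m/2\le w/2$ and $0\le r\partial_rm\le m/2$. Thus $w/\sqrt r$ and $m/\sqrt r$ are nonincreasing in $r$.

Put $r_j=r(q_j)$, so that $r_2\le r_1$. For $r\le r_1+r_2$ we get
\[
w(r)\le w(r_1)\sqrt{1+r_2/r_1}\le w(r_1)+\frac{r_2}{2r_1}w(r_1)\le w(r_1)+\frac12w(r_2).
\]
This proves \eqref{W3}. Since $m\gtrsim1$, in the same range of $r$ we have
\[
0\le\partial_r(re^w)\le(1+m/2)e^w\lesssim m(q_1)A(q_1)A(q_2)^{1/2}.
\]
Now \eqref{W4} follows from $|r(p)-r_1|\le r_2$ and $m(q_1)\le r_2^{1/2}m(p)$.
\end{proof}

By \eqref{W2},
\begin{equation}\label{shift}
A(t,k,\eta)\le A(s,k,\xi)\,e^{(\lambda-\nu/2)|\eta-\xi|^{1/3}}\qquad\text{for }s\le t.
\end{equation}
Young's inequality then gives, for $|j|\le20$,
\begin{equation}\label{multb}
\|r^jA\,\wh{bf}\|\lesssim_0\|b\|_{\G^\lambda}\|r^jA\wh f\|.
\end{equation}

The next lemma contains the whole analysis of resonances.

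\begin{lemma}\label{echo}
Let $n\ge n(T)$, $p=(k,\eta)$, $q=(l,\xi)$ and $kl\ne0$. The kernel
\[
K_{p,q}(t,s)=\mathbf 1_{0\le s\le t\le T}\ \frac{|l\eta-k\xi|\,\gamma_l(s)}{\mu(t,p)^2\mu(s,q)^2}\ \frac{A(t,q)}{A(s,q)}
\]
satisfies $\|K_{p,q}\|_{L^2_{t,s}}\lesssim r(p-q)^3$.
\end{lemma}

\begin{proof}
Put $\Gamma=|\xi|/|l|^3$. We use the inequalities
\[
|l\eta-k\xi|\le|l||\eta-\xi|+|k-l||\xi|,\qquad|\xi/l|\lesssim\JB s\JB{s-\xi/l},\qquad\JB{t-\xi/k}\lesssim\JB{\eta-\xi}\mu(t,p).
\]
They give, for $0\le s\le t\le T$,
\[
K_{p,q}\lesssim\frac{r(p-q)^3}{\JB{t-\xi/k}^2}\Big(\frac1{\JB{s-\xi/l}}+\frac{\mathbf 1_{k\ne l}\ \Gamma}{\JB{s-\xi/l}^2}\,\frac{A(t,q)}{A(s,q)}\Big).
\]
Since $A(t,q)\le A(s,q)$, only the last term needs attention, and only for $k\ne l$ and $\Gamma\ge1$.

Let $h=|\xi|/(8l^2)\ge\Gamma/8$. The region where $|t-\xi/k|\ge h$ or $|s-\xi/l|\ge h$ contributes at most $Cr(p-q)^3\Gamma h^{-3/2}\lesssim r(p-q)^3$ to the norm.

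Now let $(t,s)$ lie in the remaining region. Since $|k|\le2|l||k-l|$, we have $|\xi/k-\xi/l|\ge4h$, and therefore $t\ge s+2h$. Also $|\xi/l|\le2s\le2T$ and $l^2\le|\xi/l|$, so $r=r(q)\le R+6T^{3/2}$. By the choice of $n$, it follows that $w_\infty(\tau,r)\le n$ for all $\tau$.

For $s\le\tau\le s+2h$ we have $\tau\le2|\xi/l|$, and hence $\tau r^{-2/3}\le2\Gamma^{1/3}$. As $r\le(R+2)|\xi|$, the last term of $w_\infty$ yields
\[
w(s,q)-w(t,q)\ge2h\cdot\frac\nu8\,r^{-1/3}(3\Gamma^{1/3})^{-5/4}\gtrsim\Gamma^{2/3-5/12}=\Gamma^{1/4}.
\]
Thus $\Gamma A(t,q)/A(s,q)\lesssim1$ in this region, and the lemma follows.
\end{proof}

\section{Stokes Estimate}\label{sec-stokes}

For $k\ge1$, let $g_k(y)=(1+k|y|)e^{-k|y|}/(4k^3)$, so that $\wh g_k(\eta)=(k^2+\eta^2)^{-2}$. The kernel of $\Delta_k^2$ is spanned by
\[
f_1=e^{-ky},\qquad f_2=kye^{-ky},\qquad f_3(y)=f_1(1-y),\qquad f_4(y)=f_2(1-y).
\]

\begin{lemma}\label{green}
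There are real numbers $c_{ij}(k)$, bounded uniformly in $k\ge1$, such that
\[
G_k(y,y')=g_k(y-y')+k^{-3}\sum_{i,j=1}^4c_{ij}(k)f_i(y)f_j(y'),\qquad y,y'\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $\mathcal Bf=(f(0),f'(0)/k,f(1),-f'(1)/k)$. A computation gives
\[
\mathcal Bg_k(\cdot-y')=(4k^3)^{-1}(f_1+f_2,\ f_2,\ f_3+f_4,\ f_4)(y').
\]
The matrix with columns $\mathcal Bf_i$ is invertible for each $k$, because $\Delta_k^2$ is injective on $H_0^2(0,1)$. As $k\to\infty$ it tends to a triangular matrix with unit diagonal. Its inverse is therefore bounded uniformly in $k$. It remains to subtract from $g_k(\cdot-y')$ the combination of the $f_i$ with the same boundary values.
\end{proof}

\begin{prop}\label{ext}
There is a real function $\Phi=\Phi^{\rm f}+\Phi^{\rm w}$ on $\T\times\R$, measurable in $t$, with $\Phi_0=0$ and $\Phi=\phi$ on $\Omega$, such that
\[
\wh{\Phi^{\rm f}_k}=ik^{-3}\mu^{-4}\wh\theta_k,\qquad\|\mu^8A\wh{\Phi^{\rm w}_k}\|_{L^2_\eta}\lesssim_0\gamma_k(t)D_k(t).
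\]
\end{prop}

\begin{proof}
We take $k\ge1$ and define the negative modes by complex conjugation. In \eqref{eq}, the term $g_k$ of Lemma \ref{green} produces $\Phi_k^{\rm f}$. The rest of $\phi_k$ is a linear combination, with bounded coefficients, of the functions
\begin{equation}\label{rank1}
k^{-2}\,e^{ikty}f_i(y)\int_0^1\theta_k(y')\,\overline{e^{ikty'}f_j(y')}\,dy',\qquad1\le i,j\le4.
\end{equation}
We apply Lemma \ref{hardy} with $\zeta=kt+ik$. Part (1), with $\omega_1=w-2\log\mu$, bounds the integral. Part (2), with $\omega_2=w+8\log\mu$, extends the factor $e^{ikty}f_i$. Both weights are bounded below as functions of $\eta$, by \eqref{W1}. For the indices $3,4$ we first reflect $y\mapsto1-y$. This replaces $\omega(\eta)$ by $\omega(-\eta)$ and $\Re\zeta$ by $-\Re\zeta$, so it does not change the quantities $[\omega]$ and $J(\omega)$ of the lemma.

In the variable $u=\eta/k-t$, the Poisson measure of $\zeta$ is $du/(\pi\JB u^2)$, and $\mu=\JB u$. Hence
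\[
[\omega_2]-[\omega_1]=\frac{10}\pi\int_\R\frac{\log\JB u}{\JB u^2}\,du,
\]
which is an absolute constant. The numbers $r(k,\eta)$ and $r(k,kt)$ differ by at most $k|u|$, and the larger one is at least $k(\JB t+|u|)/3$. So \eqref{W2} gives
\[
|w(t,k,\eta)-w(t,k,kt)|\lesssim_0\frac{k^{1/3}|u|}{(\JB t+|u|)^{2/3}}\le k^{1/3}\JB t^{-1/2}|u|^{5/6}.
\]
It follows that $J(\omega_1)+J(\omega_2)\lesssim_01+k^{1/3}\JB t^{-1/2}$. Therefore \eqref{rank1} has an extension whose norm with weight $\mu^8A$ is at most
\[
Ck^{-3}J(\omega_1)J(\omega_2)\,e^{[\omega_2]-[\omega_1]}D_k\lesssim_0\gamma_kD_k .
\]
The extensions are given by the explicit formula \eqref{formula}, so they are measurable in $t$.
\end{proof}

Since $\theta$ and $b$ vanish outside $\Omega$, the evolution equation in \eqref{eq} holds on $\T\times\R$ with $\Phi$ in place of $\phi$.

\begin{corollary}\label{cor}
For $t\le T$,
\begin{gather}
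\|\mu^2A\wh\Phi_k\|_{L^2_\eta}\lesssim_0\gamma_kD_k,\qquad\|r^2A\wh\Phi\|\lesssim\JB t^2D,\label{S1}\\
\|r^{-8}A\wh\Phi\|\lesssim\JB t^{-4}\Eh,\qquad\|r^{-14}A\wh\Phi\|\lesssim\JB t^{-4}X,\label{S2}\\
\|r^{20}A^{1/2}\wh\Phi\|_{L^1_p}\lesssim\JB t^{-4}X,\qquad A^{1/2}|\wh\theta|\lesssim r^{-25}X.\label{S3}
\end{gather}
\end{corollary}

\begin{proof}
The first bound in \eqref{S1} is immediate. The second follows from it, since $r\lesssim|k|\JB t\mu$ and $k^2\gamma_k\le2$. Next, $\JB t\lesssim r\mu$ and $D\le\Eh$, so for $j\ge8$,
\[
\|r^{-j}A\wh\Phi\|\lesssim\JB t^{-4}\|r^{4-j}A\wh\theta\|+\JB t^{-8}\Eh .
\]
This gives \eqref{S2}. The first bound in \eqref{S3} follows by the Cauchy--Schwarz inequality, since $A^{1/2}\gtrsim r^{50}$. Finally, $\theta=\chi\theta$, so \eqref{shift} and the decay of $\wh\chi$ give
\[
\|A^{3/4}\wh\theta\|_{L^\infty_p}\lesssim\|A^{3/4}\wh\theta\|\lesssim\El.
\]
As $A^{1/4}\gtrsim r^{25}$, this proves the last bound.
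\end{proof}

\section{Estimate of Nonlinear interactions}\label{sec-nl}

Writing $q'=p-q$, we have
\[
\wh N(p)=\frac1{2\pi}\int(l\eta-k\xi)\,\wh\Phi(q)\,\wh\theta(q')\,dq,\qquad|l\eta-k\xi|\le|q||q'|.
\]
We split $N=N^{\rm re}+N^{\rm tr}$. The reaction term $N^{\rm re}$ comes from the region $|q'|\le|q|$, and the transport term $N^{\rm tr}$ from the region $|q|<|q'|$.

We first prove Proposition \ref{P-nl}. Since
\begin{equation}\label{muint}
\int_\R\mu(t,p)^{-4}dt=\frac\pi2
\end{equation}
and $A$ decreases in time, the initial datum contributes $O(\epsilon)$ to $\|\mu^{-2}A\wh F\|_{L^2_{t,p}}$.

\subsection{Reaction Term}
Put $d(s,q)=\gamma_l^{-1}\mu^2A|\wh\Phi|(s,q)$. By \eqref{S1}, $\|d\|_{L^2_{s,q}}\lesssim X$. For $s\le t$ and $|q'|\le|q|$, \eqref{W3} gives $A(t,p)\le A(t,q)A(s,q')^{1/2}$. Together with \eqref{S3}, this yields
\[
\frac{A(t,p)}{\mu(t,p)^2}\int_0^t|\wh{N^{\rm re}}(s,p)|\,ds\lesssim X\int r(p-q)^{-25}\int_0^TK_{p,q}(t,s)\,d(s,q)\,ds\,dq.
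\]
By Lemma \ref{echo}, the $L^2_t$ norm of the right side is at most
\[
CX\int r(p-q)^{-22}\,\|d(\cdot,q)\|_{L^2_s}\,dq .
\]
By Young's inequality, the $L^2_p$ norm of this expression is $O(X^2)$.

\subsection{Transport Term}
By \eqref{W3} and \eqref{S3},
\[
\|A\wh{N^{\rm tr}}(s)\|\lesssim\|rA^{1/2}\wh\Phi(s)\|_{L^1_p}\,\Eh(s)\lesssim\JB s^{-3/2}X^2.
\]
Using $A(t,p)\le A(s,p)$, \eqref{muint} and Minkowski's inequality, we obtain
\[
\Big\|\mu^{-2}A\int_0^t\wh{N^{\rm tr}}\,ds\Big\|_{L^2_{t,p}}\lesssim\int_0^T\|A\wh{N^{\rm tr}}(s)\|\,ds\lesssim X^2.
\]
This proves Proposition \ref{P-nl}.\qed

\subsection{High and low norms}
We now prove Proposition \ref{P-en}. The field $\nabla^\perp\Phi$ is real and divergence free, so $\Re\langle\nabla^\perp\Phi\cdot\nabla B\theta,B\theta\rangle=0$, where $B=rA$ acts as a Fourier multiplier. Subtracting this from the energy identity gives
\begin{align*}
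\frac12\frac d{dt}\Eh^2+\big\|\sqrt{-\partial_tw}\,B\wh\theta\big\|^2
&\lesssim\|B\,\wh{b\partial_z\Phi}\|\,\Eh\\
&\quad+\iint|B(p)-B(q')|\,|q||q'|\,|\wh\Phi(q)|\,|\wh\theta(q')|\,|B\wh\theta(p)|\,dq\,dp.
\end{align*}
By \eqref{multb} and \eqref{S1}, the first term on the right is $O(\JB t^2D\Eh)$.

In the region $|q|<|q'|$, \eqref{W4} and \eqref{S3} bound the double integral by $CX\JB t^{-4}\|\sqrt mB\wh\theta\|^2$. By \eqref{W1}, this is absorbed by the left side when $c_0$ is small.

In the region $|q'|\le|q|$ we have $B(p)+B(q')\lesssim B(q)A(q')^{1/2}$. The contribution of this region is therefore at most
\[
C\|r^2A\wh\Phi\|\,\|rA^{1/2}\wh\theta\|_{L^1_p}\,\Eh\lesssim\JB t^2D\Eh .
\]
We conclude that
\begin{equation}\label{hi}
\Eh(t)\lesssim\epsilon+\int_0^t\JB s^2D(s)\,ds\lesssim\JB t^{5/2}\big(\epsilon+\|D\|_{L^2_t}\big).
\end{equation}

For the lower norms, let $0\le j\le15$. We use \eqref{W3} together with $r(p)^{-j}\le r(q_1)^{-j}r(q_2)^j$, where $q_2$ is the smaller of the two frequencies. With \eqref{multb} and \eqref{S3}, we find
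\begin{equation}\label{dt}
\|r^{-j}A\,\partial_t\wh\theta\|\lesssim(X+\|b\|_{\G^\lambda})\|r^{1-j}A\wh\Phi\|+\JB t^{-4}X\|r^{1-j}A\wh\theta\|.
\end{equation}
For $j=10$, the right side is $O(\JB t^{-4}\Eh)$ by \eqref{S2}. Since $A$ decreases in time,
\[
\El(t)\lesssim\epsilon+\int_0^t\JB s^{-4}\Eh(s)\,ds.
\]
Together with \eqref{hi}, this proves \eqref{en1}. The case $j=15$ of \eqref{dt}, with \eqref{S2} and \eqref{S3}, proves \eqref{en2}.\qed

\section{Estimate of Linear Term}\label{sec-lin}

We prove Proposition \ref{P-lin}. Since $\theta$ is real, it suffices to consider $k\ge1$. By \eqref{eq},
\begin{equation}\label{duh}
\theta_k(t)=F_k(t)-ik\int_0^tb\,\Phi_k(s)\,ds .
\end{equation}
Let $\mathcal Z=L^2((0,T)\times\R)$. All constants in this section are independent of $R$, $n$ and $T$.

\subsection{Large wave numbers}
We use the monotonicity of $A$, \eqref{muint}, \eqref{shift} and Young's inequality, and then the Cauchy--Schwarz inequality in $s$. This gives
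\[
\Big\|\mu^{-2}A\int_0^tk\,\wh{b\Phi_k}\,ds\Big\|_{\mathcal Z}
\lesssim_0k\|b\|_{\G^\lambda}\Big\|\int_0^TA|\wh\Phi_k|\,ds\Big\|_{L^2_\eta}
\lesssim_0k\|b\|_{\G^\lambda}\|\mu^2A\wh\Phi_k\|_{\mathcal Z}.
\]
By \eqref{S1}, the right side is $\lesssim_0k^{-1}\|b\|_{\G^\lambda}\|D_k\|_{L^2_t}$. Hence there is $k_0=C(\lambda,\lambda')\|b\|_{\G^\lambda}$ such that
\begin{equation}\label{largek}
\|D_k\|_{L^2_t}\le2\|\mu^{-2}A\wh F_k\|_{\mathcal Z}\qquad\text{for }k>k_0 .
\end{equation}
If $k_0<1$, we take $R=1$ and the proof is finished. Otherwise, fix $1\le k\le k_0$.

\subsection{The unweighted Volterra equation}
Extend the Green's operator to the whole line by
\[
\widetilde G_kv=g_k*v+k^{-3}\sum_{i,j}c_{ij}(k)\langle v,\chi f_j\rangle\,\chi f_i,\qquad\widetilde G_k:H^{-2}(\R)\to H^2(\R).
\]
Put $\mathcal L(t)=k^2e^{-ikty}b\,\widetilde G_k$ and $(\mathcal L*v)(t)=\int_0^t\mathcal L(t-s)v(s)\,ds$. Then \eqref{duh} reads
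\begin{equation}\label{volt}
\rho_k-\mathcal L*\rho_k=e^{-ikty}F_k .
\end{equation}

\begin{lemma}\label{PW}
For $v\in L^2(0,T;H^{-2}(\R))$ we have $\|v\|_{L^2_tH^{-2}}\le C\|v-\mathcal L*v\|_{L^2_tH^{-2}}$.
\end{lemma}

\begin{proof}
The operators $\mathcal L(t)$ on $H^{-2}(\R)$ are compact and norm continuous in $t$, because $b$ has compact support. By \eqref{mix}, their norms are $O(\JB t^{-2})$. Consequently
\[
\widetilde{\mathcal L}(c):=\int_0^\infty e^{ikct}\mathcal L(t)\,dt=-\frac{ikb}{y-c-i0}\,\widetilde G_k
\]
is compact and norm continuous for $\Im c\ge0$, and holomorphic for $\Im c>0$. By the Riemann--Lebesgue lemma, it tends to $0$ in norm as $|c|\to\infty$.

Suppose $v_0=\widetilde{\mathcal L}(c)v_0$, and let $\Psi=\widetilde G_kv_0$. The distribution $v_0$ is supported in $[0,1]$. By dilation and mollification, it is a limit in $H^{-2}(\R)$ of functions in $C_c^\infty(0,1)$. Lemma \ref{green} then shows that the restriction of $\Psi$ lies in $H_0^2(0,1)$ and that $\Delta_k^2\Psi=v_0$ on $(0,1)$. Thus $\mathcal T_k(c)\Psi=0$. By (S), $\Psi=0$ on $[0,1]$, and so $v_0=0$. The Fredholm alternative and continuity now show that $(1-\widetilde{\mathcal L}(c))^{-1}$ is bounded uniformly for $\Im c\ge0$.

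Extend $f=v-\mathcal L*v$ by zero for $t>T$, and continue $v$ as the solution of $v-\mathcal L*v=f$ on $(0,\infty)$. This solution grows at most exponentially. For large $\Im c$, its Laplace transform is $(1-\widetilde{\mathcal L}(c))^{-1}$ applied to that of $f$. The latter expression belongs to the Hardy space of the upper half-plane with values in $H^{-2}(\R)$. The Paley--Wiener and Plancherel theorems give the claim.
\end{proof}

\subsection{Commutation with the weight}
The map $v\mapsto\mu^{-2}\wh v(t,\eta-kt)$ is an isomorphism from $L^2(0,T;H^{-2})$ onto $\mathcal Z$, with bounds depending only on $k$. It turns $\mathcal L*$ into an operator $\mathcal V$, and \eqref{volt} into
\[
(1-\mathcal V)(\mu^{-2}\wh\theta_k)=\mu^{-2}\wh F_k.
\]
Lemma \ref{PW} says that $\|f\|_{\mathcal Z}\le C_1\|(1-\mathcal V)f\|_{\mathcal Z}$ for all $f\in\mathcal Z$.

The functions $\chi$ and $\chi f_j$ are Gevrey-2 with compact support. Since $b=\chi b$ and $b\in\G^\lambda$, it follows that $|\wh b(\eta)|+|\wh{bf_j}(\eta)|\le Ce^{-\lambda|\eta|^{1/3}}$. The Fourier kernel of $b\,\widetilde G_k$ is therefore bounded by $C\JB\xi^{-4}e^{-\lambda|\eta-\xi|^{1/3}}$. Shifting both frequencies by $ks$, we see that the kernel of $\mathcal V$ satisfies
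\[
|V(t,\eta;s,\xi)|\le C\,\mathbf 1_{s\le t}\,\JB{t-\eta/k}^{-2}\JB{s-\xi/k}^{-2}e^{-\lambda|\eta-\xi|^{1/3}}.
\]

The operator $A\mathcal VA^{-1}-\mathcal V$ has kernel $(Q-1)V$, where $Q=A(t,k,\eta)/A(s,k,\xi)$. By \eqref{shift},
\[
|(Q-1)V|\le C\,\mathbf 1_{s\le t}\min\{1,|Q-1|\}\,\JB{t-\eta/k}^{-2}\JB{s-\xi/k}^{-2}e^{-\frac\nu2|\eta-\xi|^{1/3}}.
\]
A kernel bounded by $a_1(t-\eta/k)\,a_2(s-\xi/k)\,a_3(\eta-\xi)$ has operator norm at most $\|a_1\|_{L^2}\|a_2\|_{L^2}\|a_3\|_{L^1}$ on $\mathcal Z$. Let $M\ge1$. The part of $(Q-1)V$ where one of $|t-\eta/k|$, $|s-\xi/k|$, $|\eta-\xi|$ exceeds $M$ thus has norm at most $CM^{-3/2}$.

On the remaining part, $0\le t-s\le3M$ and $r(k,\xi)\le C_M(R+s)$. The last bound in \eqref{W1}, together with \eqref{W2}, then gives $|\log Q|\le C_MR^{-1/3}$. Altogether,
\[
\|A\mathcal VA^{-1}-\mathcal V\|_{\mathcal Z\to\mathcal Z}\le CM^{-3/2}+C_MR^{-1/3}.
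\]
Choose $M$, and then $R$, so that this is at most $1/(2C_1)$ for each of the finitely many $k\le k_0$. Since $(1-A\mathcal VA^{-1})(\mu^{-2}A\wh\theta_k)=\mu^{-2}A\wh F_k$, we obtain
\[
\|D_k\|_{L^2_t}\le2C_1\|\mu^{-2}A\wh F_k\|_{\mathcal Z}.
\]
Together with \eqref{largek}, this proves Proposition \ref{P-lin}.\qed

\section{The spectral condition}\label{sec-thr}

We prove Theorem \ref{threshold}.

\subsection{Stability below the threshold}
The Green's function is the reproducing kernel of $H_0^2(0,1)$ for the norm
\[
\|\Delta_k\Psi\|_{L^2}^2=\|\Psi''\|_{L^2}^2+2k^2\|\Psi'\|_{L^2}^2+k^4\|\Psi\|_{L^2}^2.
\]
Hence
\begin{equation}\label{var}
G_k(y,y)=\sup_{0\ne\Psi\in H_0^2(0,1)}\frac{|\Psi(y)|^2}{\|\Delta_k\Psi\|_{L^2}^2}.
\end{equation}
Enlarging the space to $H^2(\R)$ gives $G_k(y,y)\le g_k(0)=1/(4k^3)$. Dropping the terms containing $k$ gives $G_k(y,y)\le G_0(y,y)=y^3(1-y)^3/3\le1/192$. We use the first bound for $k\ge4$ and the second for $k\le3$. This gives $kG_k(y,y)\le1/64$, that is, $\beta\ge64/\pi$.

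Suppose $b<\beta$ on $(0,1)$, and fix $k\ge1$. The function $\pi k\,b(y)G_k(y,y)$ is continuous on $[0,1]$ and vanishes at the endpoints, so its maximum $\vartheta$ lies in $[0,1)$. For $\Im c>0$, \eqref{var} gives
\[
\Re\langle\mathcal T_k(c)\Psi,\Psi\rangle=\|\Delta_k\Psi\|_{L^2}^2-k\int_0^1\frac{\Im c}{|y-c|^2}\,b|\Psi|^2dy\ge(1-\vartheta)\|\Delta_k\Psi\|_{L^2}^2.
\]
By continuity in $c$, the lower bound also holds for real $c$. This proves (S).

\subsection{Instability above the threshold}
We use a thin layer, in the spirit of the construction of Lin and Zeng \cite{LZ} for the Euler equation. Let $a>\beta(y_0)$. Choose $k$ with $\pi kaG_k(y_0,y_0)>1$, and put $g=G_k(\cdot,y_0)$. Let $b_*$ be an even Gevrey-2 function supported in $[-1,1]$, with $0\le b_*\le b_*(0)=a$.

Take $b(y)=b_*((y-y_0)/h)$ and $c=y_0+h\zeta$, where $h>0$ is small and $\Im\zeta>0$. The equation $\mathcal T_k(c)\Psi=0$ is then equivalent to $\Psi=\mathcal K_h(\zeta)\Psi$, where
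\[
\mathcal K_h(\zeta)\Psi=-ik\int_{-1}^1G_k(\cdot,y_0+hu)\,\frac{b_*(u)\Psi(y_0+hu)}{u-\zeta}\,du .
\]
These operators on $H_0^2(0,1)$ are holomorphic in $\zeta$. As $h\to0$ they converge in norm, locally uniformly in $\zeta$, to
\[
\mathcal K_0(\zeta)\Psi=S(\zeta)\Psi(y_0)\,g,\qquad S(\zeta)=-ik\int_{-1}^1\frac{b_*(u)}{u-\zeta}\,du.
\]

Since $b_*$ is even, $S(i\tau)=k\int\tau b_*(u)(u^2+\tau^2)^{-1}du$. This tends to $\pi ka$ as $\tau\downarrow0$ and to $0$ as $\tau\to\infty$. So the nonconstant holomorphic function $1-S(\zeta)g(y_0)$ vanishes at some $i\tau_0$ with $\tau_0>0$.

For $\zeta$ near $i\tau_0$ and $h$ small, put $\Psi_{h,\zeta}=(1-\mathcal K_h+\mathcal K_0)^{-1}g\ne0$. Then
\[
(1-\mathcal K_h(\zeta))\Psi_{h,\zeta}=\big(1-S(\zeta)\Psi_{h,\zeta}(y_0)\big)g .
\]
The scalar factor is holomorphic in $\zeta$ and converges uniformly to $1-S(\zeta)g(y_0)$. By Hurwitz's theorem, it has a zero near $i\tau_0$ for every small $h$. The corresponding $c$ has $\Im c>0$, which gives a growing mode.\qed

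\section{Necessity of the hypotheses}\label{sec-nec}

We prove Theorem \ref{nec}. There is nothing to prove if $b\equiv0$, so let $b\in C^\infty([0,1])$ with $b\not\equiv0$. In this section, constants may depend on $k$, on the solution and on the number of derivatives.

Let $f$ be regular. By \eqref{regular}, $\epsilon^{-1}\rho^\epsilon$ solves the linearized equation with an error which is $O(\epsilon)$ in $L^2$ on bounded time intervals. The linearized equation generates a group on $L^2(\Omega)$, so $\epsilon^{-1}\rho^\epsilon(t)$ converges in $L^2$ to the linear solution with datum $f$. By weak lower semicontinuity, for each $k\ge1$ the solution $\Theta(t,y)$ of
\begin{equation}\label{lin}
\partial_t\Theta=k^2b\,\varphi,\qquad\varphi=e^{ikty}G_k(e^{-ikty}\Theta),\qquad\Theta(0)=f_k,
\end{equation}
is bounded in every $H^\sigma(0,1)$, uniformly for $t\ge0$. Here $f_k$ is the $k$-th Fourier coefficient of $f$.

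\begin{lemma}\label{rigid}
If a solution of \eqref{lin} is bounded in every $H^\sigma(0,1)$, then $\varphi=O(\JB t^{-4})$ in every $H^\sigma(0,1)$, and $\Theta_\infty=\lim_{t\to\infty}\Theta(t)$ is flat.
\end{lemma}

\begin{proof}
Let $t\ge1$. Extend $\Theta$ to a function supported in $[-1,2]$ by a fixed linear operator that is bounded on all $H^\sigma$, $\sigma\ge0$ (see \cite{See}). Put $\varphi^{\rm f}=e^{ikty}g_k*(e^{-ikty}\Theta)$. This is the Fourier multiplier $\wh g_k(kt-\eta)$ applied to $\Theta$. The Taylor expansion of order $d$ of this symbol at $\eta=0$ has remainder $O(\JB\eta^{2d+6}t^{-d-5})$. So for every $d\ge0$, in every $H^\sigma$,
\begin{equation}\label{exp}
\varphi^{\rm f}=\sum_{j=0}^d\alpha_j(t)\,\partial_y^j\Theta+O(t^{-d-5}),\qquad\alpha_j(t)=\frac{i^j}{j!}\,\wh g_k^{\,(j)}(kt).
\end{equation}
Each $t^{4+j}\alpha_j(t)$ has a finite nonzero limit as $t\to\infty$.

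\emph{Step 1: the wall correction is negligible.}
The function $h(t)=e^{-ikty}(\varphi-\varphi^{\rm f})$ lies in the four-dimensional kernel of $\Delta_k^2$ on $(0,1)$. Since $\Theta$ and $\partial_t\Theta$ are bounded in $L^2$, so are $h$ and $\partial_th$. For $0<\tau\le1$, the function
\[
k^2\int_t^{t+\tau}b\,e^{iksy}h(s)\,ds=\Theta(t+\tau)-\Theta(t)-k^2\int_t^{t+\tau}b\,\varphi^{\rm f}\,ds
\]
is bounded in every $H^\sigma$. Integrate it against $e^{-ikty}v(y)$, where $v\in C_c^\infty(0,1)$. The result is $O(t^{-2\sigma})$ for every $\sigma$, and it also equals $k^2\tau\int_0^1b\,h(t)v\,dy+O(\tau^2)$. The choice $\tau=t^{-\sigma}$ gives
\[
\int_0^1b\,h(t)\,v\,dy=O(t^{-\sigma}).
\]
The elements of the kernel of $\Delta_k^2$ are analytic and $b\not\equiv0$, so finitely many of these functionals determine a norm on the kernel. Hence $h$ decays faster than every power of $t$, and \eqref{exp} holds on $(0,1)$ with $\varphi$ in place of $\varphi^{\rm f}$. In particular $\varphi=O(t^{-4})$, and $\Theta_\infty$ exists in $C^\infty([0,1])$.

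\emph{Step 2: flatness.}
Let $a_j(t)=\partial_y^j\Theta(t,0)$. We show by induction on $d$ that
\begin{equation}\label{ind}
a_j(t)=O(t^{j-d})\qquad\text{for all }j\ge0 .
\end{equation}
This is automatic for $j\ge d$, so it holds for $d=0$. Assume it for some $d$. By \eqref{exp}, $\partial_y^j\varphi(t,0)=O(t^{j-d-4})$. By \eqref{lin} and Leibniz's rule, $a_j'(t)=O(t^{j-d-4})$. Integrating from infinity gives
\[
a_j(t)=O(t^{j-d-3})\quad(j<d),\qquad a_d(t)=a_d(\infty)+O(t^{-3}).
\]
The boundary condition and \eqref{exp} now give
\[
0=\varphi(t,0)=\alpha_d(t)\,a_d(\infty)+O(t^{-d-5}).
\]
Thus $a_d(\infty)=0$, and \eqref{ind} holds with $d+1$ in place of $d$. The same argument applies at $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Fix $k\ge1$ and $c$ with $\Im c\ge0$. Let $v$ be a complex Gevrey-2 function with compact support in $(0,1)$. The function $f=2\Re\big(e^{ikx}\,ik(y-c)v\big)$ is regular by hypothesis, so Lemma \ref{rigid} applies with $\Theta(0)=ik(y-c)v$.

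\emph{Condition \textup{(S)}.}
The function $\Psi(t)=e^{-ikty}\varphi(t)\in H_0^2(0,1)$ is $O(\JB t^{-2})$ in $C^2([0,1])$, and
\[
\Delta_k^2\Psi(t)=e^{-ikty}\Theta(0)+k^2\int_0^te^{-ik(t-s)y}b\,\Psi(s)\,ds.
\]
By \eqref{mix}, all terms are integrable in time with values in $H^{-2}(0,1)$. Hence $\widetilde\Psi=\int_0^\infty e^{ikct}\Psi(t)\,dt$ satisfies
\begin{equation}\label{res}
\mathcal T_k(c)\widetilde\Psi=v.
\end{equation}
So $\mathcal T_k(c)$ has dense range. It is also a compact perturbation of the isomorphism $\Delta_k^2$, because its second term is a norm-convergent integral of compact operators. It is therefore Fredholm of index zero, and hence invertible. This proves (S).

\emph{Flatness of $b$.}
Take $k=1$ and $c=0$, and let $I=\int_0^\infty\varphi\,dt\in C^\infty([0,1])$. By Lemma \ref{rigid}, the function $bI=\Theta_\infty-\Theta(0)$ is flat. Suppose that $b$ does not vanish to infinite order at $0$. Then $I$ does. Since $\partial_y^2\varphi(t,0)=\partial_y^2\Psi(t,0)$, we get $\widetilde\Psi''(0)=I''(0)=0$ for every $v$ as above.

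By Hardy's inequality, $\Psi\mapsto b\Psi/y$ is bounded from $H_0^2(0,1)$ to $L^2$. The invertible operator $\mathcal T_1(0)$ thus restricts to an isomorphism from $H^4\cap H_0^2$ onto $L^2$. By \eqref{res} and the density of the functions $v$ in $L^2$, every element of $H^4\cap H_0^2$ would have vanishing second derivative at $0$. The function $y^2(1-y)^2$ contradicts this. At $y=1$ we argue in the same way with $c=1$, using $\partial_y^2\varphi(t,1)=e^{it}\partial_y^2\Psi(t,1)$.

\emph{Flatness of $\partial_xf$.}
Let $f$ be any regular function and $k\ge1$. Then $f_k=\Theta_\infty-k^2b\int_0^\infty\varphi\,dt$ is flat, because $\Theta_\infty$ and $b$ are. Since $f$ is real, all its nonzero modes are flat, and so is $\partial_xf$.
\end{proof}

\appendix
\section{An auxiliary estimate on the half-line}\label{app}

Let $\zeta=\zeta_0+i\kappa$ with $\zeta_0\in\R$ and $\kappa>0$. Its Poisson measure is the probability measure $d\mathsf P=\frac\kappa\pi|\eta-\zeta|^{-2}d\eta$ on $\R$. For $\omega:\R\to\R$, put
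\[
[\omega]=\int\omega\,d\mathsf P,\qquad J(\omega)=1+\int|\omega-\omega(\zeta_0)|\,d\mathsf P.
\]

\begin{lemma}\label{hardy}
Let $\omega$ be continuous and bounded below, with $J(\omega)<\infty$. Let $e(y)=(\kappa y)^je^{i\zeta y}$ with $j\in\{0,1\}$. The following hold with an absolute constant $C$.
\begin{enumerate}
\item If $f\in L^2(\R)$ is supported in $[0,\infty)$, then
\[
\Big|\int_0^\infty f\bar e\,dy\Big|\le C\kappa^{-1/2}J(\omega)\,e^{-[\omega]}\,\|e^\omega\wh f\|.
\]
\item There is $E\in L^2(\R)$ with $E=e$ on $(0,\infty)$ and $\|e^\omega\wh E\|\le C\kappa^{-1/2}J(\omega)\,e^{[\omega]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathscr H^2$ be the Hardy space of the upper half-plane. By the Paley--Wiener theorem, its boundary functions are exactly the Fourier transforms of the $L^2$ functions supported in $(-\infty,0]$. Consider the outer function (see \cite[Chapter II]{Gar})
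\[
W(z)=\exp\Big(\frac1{\pi i}\int_\R\Big(\frac1{\eta-z}-\frac\eta{1+\eta^2}\Big)\omega(\eta)\,d\eta\Big),\qquad\Im z>0.
\]
The function $\log|W|$ is the Poisson integral of $\omega$. Hence $1/W$ is bounded, $|W|=e^\omega$ almost everywhere on $\R$, and $|W(\zeta)|=e^{[\omega]}$. Since $\int_\R(\eta-\zeta)^{-2}d\eta=0$, we also have
\begin{equation}\label{logder}
\kappa\Big|\frac{W'(\zeta)}{W(\zeta)}\Big|=\frac\kappa\pi\Big|\int_\R\frac{\omega(\eta)-\omega(\zeta_0)}{(\eta-\zeta)^2}\,d\eta\Big|\le J(\omega).
\end{equation}

(1) The function $h(z)=\int_0^\infty\bar f(y)e^{izy}dy$ belongs to $\mathscr H^2$. It satisfies $|h|=|\wh f|$ on $\R$ and $\int_0^\infty\bar fe\,dy=(-i\kappa)^jh^{(j)}(\zeta)$. If $\omega$ is bounded, then $Wh\in\mathscr H^2$, and Cauchy's formula gives
\[
|(Wh)(\zeta)|+\kappa|(Wh)'(\zeta)|\le C\kappa^{-1/2}\|e^\omega\wh f\|.
\]
With \eqref{logder}, this proves the claim. In general, apply it to $\min\{\omega,M\}$, which does not increase $J$, and let $M\to\infty$.

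(2) Define
\begin{equation}\label{formula}
\wh E(\eta)=\frac1{W(\eta)}\,(-i\kappa\partial_z)^j\frac{W(z)}{i(\eta-z)}\bigg|_{z=\zeta}.
\end{equation}
The bound on $\|e^\omega\wh E\|$ follows from \eqref{logder}. The Fourier transform of $E-\mathbf 1_{y>0}\,e$ is
\[
(-i\kappa\partial_z)^j\,\frac{W(z)/W(\eta)-1}{i(\eta-z)}\bigg|_{z=\zeta}.
\]
As a function of $\eta$, this is holomorphic in the upper half-plane, since the singularity at $\zeta$ is removable. It is $O((1+|\eta|)^{-1})$ there, since $1/W$ is bounded. So it belongs to $\mathscr H^2$, and $E-\mathbf 1_{y>0}\,e$ is supported in $(-\infty,0]$.
\end{proof}

\end{document}
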